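# A one-page proof of Popescu's free Nevanlinna–Pick theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu characterized the operator-valued functions on an arbitrary subset of the unit ball of $\mathbb C^n$ that extend to free holomorphic functions with positive real part. We give a short self-contained proof. The Pick condition produces two families of operators that differ by a rigid motion, and the linear part and translation part of that motion give the extension by an explicit formula. The proof uses no Cayley transform, lifting theorem, compactness argument or automorphism of the ball.

## 1. The theorem

Let $\mathbb B_n$ be the open unit ball of $\mathbb C^n$, with $\langle z,w\rangle=\sum_j z_j\bar w_j$, and let $\mathcal E$ be a Hilbert space. For $X=(X_1,\dots,X_n)\in B(\mathcal H)^n$ put $\|X\|=\|\sum_j X_jX_j^*\|^{1/2}$. For a word $\alpha=j_1\cdots j_k$ in the letters $1,\dots,n$, put $|\alpha|=k$ and $X_\alpha=X_{j_1}\cdots X_{j_k}$, with $X_\emptyset=I$.

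As in [P1], a *free holomorphic function* with coefficients $A_\alpha\in B(\mathcal E)$ is a series
$$
G(X)=\sum_{k\ge0}\sum_{|\alpha|=k}A_\alpha\otimes X_\alpha,
\qquad
\limsup_{k\to\infty}\Big\|\sum_{|\alpha|=k}A_\alpha^*A_\alpha\Big\|^{1/2k}\le1 .
$$
Its $k$-th term is the row $(I\otimes X_\alpha)$ times the column $(A_\alpha\otimes I)$, so it has norm at most $\|X\|^k\|\sum_{|\alpha|=k}A_\alpha^*A_\alpha\|^{1/2}$. Hence the series converges in norm, uniformly for $\|X\|\le r<1$. In particular, taking $\mathcal H=\mathbb C$ gives an analytic function $z\mapsto G(z)$ on $\mathbb B_n$. We write $\operatorname{Re}G\ge0$ if $G(X)+G(X)^*\ge0$ for every Hilbert space $\mathcal H$ and every $X\in B(\mathcal H)^n$ with $\|X\|<1$.

For $\Lambda\subset\mathbb B_n$ and $F:\Lambda\to B(\mathcal E)$, set
$$
K_F(z,w)=\frac{F(z)+F(w)^*}{1-\langle z,w\rangle}.
$$
This kernel is *positive semidefinite* if $\sum_{z,w}\langle K_F(z,w)h_w,h_z\rangle\ge0$ for every finitely supported family $(h_z)_{z\in\Lambda}$ in $\mathcal E$.

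**Theorem** (Popescu [P1, Theorem 3.1]). *Let $\Lambda$ be any subset of $\mathbb B_n$ and let $F:\Lambda\to B(\mathcal E)$. The following are equivalent.*

*(i) There is a free holomorphic $G$ with $\operatorname{Re}G\ge0$ and $G(z)=F(z)$ for all $z\in\Lambda$.*

*(ii) $K_F$ is positive semidefinite on $\Lambda$.*

*(iii) $F$ has an analytic extension $\Phi:\mathbb B_n\to B(\mathcal E)$ such that $K_\Phi$ is positive semidefinite on $\mathbb B_n$.*

Popescu assumes that $\mathcal E$ is separable. We will not need this.

## 2. Earlier proofs, and what is new

The substance of the theorem is (ii)⇒(i). Popescu first treats finite sets containing $0$, using the noncommutative commutant lifting theorem and a noncommutative Cayley transform. He passes to infinite sets by weak compactness, and to sets not containing $0$ by an automorphism of the ball.

Two shorter proofs can be assembled from the literature. Both use the "lurking isometry" method of Sz.-Nagy–Korányi [SK] and Agler [A].

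**Through the Schur class.** Apply the Cayley transform to the data, and solve the resulting contractive problem by a transfer function $S$ (Ball–Trent–Vinnikov [BTV]; Ball–Marx–Vinnikov [BMV] in the free setting). Then set $G=(I+S)(I-S)^{-1}$. At this point $I-S$ is known to be invertible only on $\Lambda$. One must still prove that it is invertible on the whole noncommutative ball, and that the quotient is free holomorphic. Pascoe–Passer–Tully-Doyle [PPT, §3] give an argument of this type for sets containing $0$, with value $I$ there.

**Through the origin.** This is the simplest route I know. Factor $K_F(z,w)=u_z^*u_w$. If $0\in\Lambda$, then
$$
(\bar z_1u_zh,\dots,\bar z_nu_zh)\longmapsto (u_z-u_0)h
$$
defines an isometry, and one obtains a Herglotz formula built from this isometry, $u_0$ and $\operatorname{Im}F(0)$. For $n=1$ this is the method of [SK]; see also [Z]. For $\Lambda=\mathbb B_n$, see McCarthy–Putinar [MP, §6] and, for this operator-valued form, Jury–Martin [JM, §2].

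For general $\Lambda$, neither $u_0$ nor $F(0)$ is given. Combining the construction with Popescu's reduction, one proceeds as follows:

1. Move a node to $0$ by an automorphism, and check that the kernel stays positive.
2. Run the construction to extend the transported data to $\mathbb B_n$ with a positive kernel.
3. Move back, and check positivity again.
4. Run the construction a second time to obtain a free function.

Alternatively, steps 3 and 4 can be replaced by the theory of free automorphisms and composition in [P2].

**What is new.** The theorem is Popescu's, and the contribution here is to the proof. We look for an *affine* isometry rather than a linear one. Its translation part replaces the missing $u_0$, and the additive constant is then forced. So a single construction on the original data replaces all four steps above. It also avoids the inversion problem of the first route, since the only inverse taken is a Neumann series.

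When $0\in\Lambda$, the argument reduces to the construction through the origin. The use of differences of kernel vectors has a half-plane precedent in Kreĭn–Langer [KL]. The resolvent identity in Step 4 below is standard, and (i)⇒(iii) is Popescu's argument, included for completeness.

## 3. The proof

### (ii)⇒(i)

If $\Lambda$ is empty, take $G=0$. Otherwise fix any $a\in\Lambda$.

**Step 1. Factor the kernel.** There are a Hilbert space $\mathcal M$ and bounded operators $u_z:\mathcal E\to\mathcal M$ with $K_F(z,w)=u_z^*u_w$. (This is the usual Kolmogorov factorization. Take the Hausdorff completion of the finitely supported families under the form $\sum_{z,w}\langle K_F(z,w)h_w,h'_z\rangle$, and let $u_zh$ be the family equal to $h$ at $z$ and $0$ elsewhere.)

Let $\mathcal K=\mathcal M\oplus\mathcal N$, where $\mathcal N$ is infinite-dimensional and $\dim\mathcal N\ge\dim\mathcal M$. Then $\dim\mathcal K^n=\dim\mathcal N$. Define $v_z:\mathcal E\to\mathcal K^n$ by $v_zh=(\bar z_1u_zh,\dots,\bar z_nu_zh)$. Since $v_z^*v_w=\langle z,w\rangle\,u_z^*u_w$, we have
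$$
u_z^*u_w-v_z^*v_w=F(z)+F(w)^*\qquad(z,w\in\Lambda).\tag{1}
$$

**Step 2. Find the rigid motion.** Add (1) at $(z,w)$ and $(a,a)$, and subtract it at $(z,a)$ and $(a,w)$. The right sides cancel, leaving
$$
(u_z-u_a)^*(u_w-u_a)=(v_z-v_a)^*(v_w-v_a).
$$
Hence $(v_z-v_a)h\mapsto(u_z-u_a)h$ defines an isometry from a closed subspace of $\mathcal K^n$ into $\mathcal M$. Extend it to an isometry
$$
V=[V_1\ \cdots\ V_n]:\mathcal K^n\to\mathcal K
$$
by embedding the orthogonal complement of that subspace in $\mathcal N$. Since $V(v_z-v_a)=u_z-u_a$, the operator $W=u_z-Vv_z\in B(\mathcal E,\mathcal K)$ does not depend on $z$. Thus
$$
u_z=Vv_z+W\qquad(z\in\Lambda).\tag{2}
$$

**Step 3. Read off $F$.** As $V$ is an isometry, (2) gives $v_z^*v_w=(u_z-W)^*(u_w-W)$. Substituting this in (1) yields
$$
\big(F(z)-u_z^*W\big)+\big(F(w)-u_w^*W\big)^*=-W^*W .
$$
Holding $w$ fixed shows that the first bracket is a constant $C\in B(\mathcal E)$. So
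$$
F(z)=C+u_z^*W\quad(z\in\Lambda),\qquad C+C^*=-W^*W.\tag{3}
$$

**Step 4. Write down $G$.** For $X\in B(\mathcal H)^n$ with $\|X\|<1$, put $T_X=\sum_jV_j^*\otimes X_j$. This is the row $(I\otimes X_j)$ times the contraction $V^*\otimes I$, so $\|T_X\|\le\|X\|<1$. With $\mathbf W=W\otimes I_{\mathcal H}$, define
$$
\boxed{\,G(X)=C\otimes I+\mathbf W^*(I-T_X)^{-1}\mathbf W.\,}\tag{4}
$$

*$G$ extends $F$.* Let $z\in\Lambda$. Since $Vv_z=\sum_j\bar z_jV_ju_z=T_z^*u_z$, equation (2) gives $u_z^*=W^*(I-T_z)^{-1}$. Hence $G(z)=C+u_z^*W=F(z)$ by (3).

*$G$ has positive real part.* Put $R=(I-T_X)^{-1}$. By (3),
$$
G(X)+G(X)^*=\mathbf W^*(R+R^*-I)\mathbf W=\mathbf W^*R\,(I-T_XT_X^*)\,R^*\mathbf W\ge0 .
$$

*$G$ is free holomorphic.* The Neumann series in (4) has coefficients $A_{j_1\cdots j_k}=W^*V_{j_1}^*\cdots V_{j_k}^*W$ for $k\ge1$. Using $WW^*\le\|W\|^2I$ once and $\sum_jV_jV_j^*\le I$ a total of $k$ times gives $\sum_{|\alpha|=k}A_\alpha^*A_\alpha\le\|W\|^4I$.

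### (i)⇒(iii)

Let $\Phi(z)=G(z)$, which is an analytic extension of $F$. On the Hilbert space with orthonormal basis $(e_\alpha)$ indexed by words, define $S_je_\alpha=e_{j\alpha}$. For $w\in\mathbb B_n$, put $s_w=\sum_\alpha\overline{w_\alpha}\,e_\alpha$. Then
$$
\|S\|=1,\qquad S_j^*s_w=\bar w_js_w,\qquad \langle s_w,s_z\rangle=\frac1{1-\langle z,w\rangle}.
$$
So for $0<r<1$ we have $G(rS)^*(h\otimes s_w)=\Phi(rw)^*h\otimes s_w$. For any finite sum $\xi=\sum_zh_z\otimes s_z$ it follows that
$$
0\le\big\langle(G(rS)+G(rS)^*)\xi,\xi\big\rangle
=\sum_{z,w}\Big\langle\frac{\Phi(rz)+\Phi(rw)^*}{1-\langle z,w\rangle}\,h_w,\,h_z\Big\rangle .
$$
Let $r\to1$.

### (iii)⇒(ii)

Restrict $K_\Phi$ to $\Lambda\times\Lambda$. ∎

## 4. By-products

Nothing in this section is needed for the theorem.

**The Herglotz representation.** By (3), $C+\frac12W^*W=i\operatorname{Im}G(0)$. So (4) can be rewritten as
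$$
G(X)=i\operatorname{Im}G(0)\otimes I+\tfrac12\,\mathbf W^*(I+T_X)(I-T_X)^{-1}\mathbf W,
$$
where $V_1,\dots,V_n$ are isometries with orthogonal ranges. At scalar points this is the representation in [P1, Theorem 2.2(iv)]. There it is deduced from a separate free Riesz–Herglotz theorem and Stinespring's theorem.

**Finite data.** *If (ii) holds, $\Lambda$ has $m\ge1$ points and $\dim\mathcal E=d<\infty$, then there is a rational solution of the form (4) in which the $V_j$ are $md\times md$ matrices.*

Indeed, take $\mathcal K=\mathbb C^{md}$, and let the $u_z$ be the block columns of the square root of the matrix $[K_F(z,w)]$. The ranges of the $v_z$ span a subspace $\mathcal L\subset\mathcal K^n$ of dimension at most $md$. So the isometry on differences in Step 2 extends to an isometry $\mathcal L\to\mathcal K$. Set $V=0$ on $\mathcal L^\perp$. Steps 3 and 4 use only that $V$ is a contraction that is isometric on $\mathcal L$, so they apply unchanged.

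**Domains without a centre.** Steps 2 and 3 use only identity (1) and enough room to extend an isometry. They therefore apply where there is no origin and no automorphism group.

**Proposition.** *Let $\Omega$ be a set, let $\mathcal M,\mathcal M'$ be nonzero Hilbert spaces, and let $Q:\Omega\to B(\mathcal M',\mathcal M)$ satisfy $\|Q(z)\|<1$ for each $z$. Suppose that $\emptyset\ne\Lambda\subset\Omega$, and that $F(z)\in B(\mathcal E)$ and $u_z\in B(\mathcal E,\mathcal M)$ satisfy*
$$
F(z)+F(w)^*=u_z^*\big(I-Q(z)Q(w)^*\big)u_w\qquad(z,w\in\Lambda).\tag{5}
$$
*Then there are a Hilbert space $\mathcal N$, a unitary $V:\mathcal M'\otimes\mathcal N\to\mathcal M\otimes\mathcal N$, and bounded operators $W,C$ with $C+C^*=-W^*W$, such that, with $\widetilde Q=Q\otimes I_{\mathcal N}$, the function*
$$
\Phi(z)=C+W^*\big(I-\widetilde Q(z)V^*\big)^{-1}W
$$
*extends $F$. Moreover, $\Phi$ satisfies an identity of the form (5) on all of $\Omega$, with $\widetilde Q$ in place of $Q$.*

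*Proof.* Take $\mathcal N$ infinite-dimensional, of dimension at least that of $\mathcal M\oplus\mathcal M'$. Fix a unit vector $e\in\mathcal N$, and identify $\mathcal M$ and $\mathcal M'$ with $\mathcal M\otimes e$ and $\mathcal M'\otimes e$. With $v_z=\widetilde Q(z)^*u_z$, identity (5) is (1).

The domain and range of the isometry on differences both have orthogonal complements of dimension $\dim\mathcal N$. So it extends to a unitary $V$, and (2) and (3) follow as before.

By (2), $u_z=(I-V\widetilde Q(z)^*)^{-1}W$ on $\Lambda$. Use this formula to define $u_z$, and hence $v_z$, on all of $\Omega$. Then $\Phi(z)=C+u_z^*W$ extends $F$ by (3). Also (2) holds on $\Omega$, so
$$
u_z^*u_w-v_z^*v_w=u_z^*W+W^*u_w-W^*W=\Phi(z)+\Phi(w)^*.\qquad∎
$$

For test functions, Bhowmik–Kumar [BK, Theorem 1.2, [D]⇒[R]] obtain such a realization by Kreĭn space methods, following Ball–Kaliuzhnyi-Verbovetskyi [BKV]. They assume that the test functions have a common zero. The Proposition, with $Q(x)=\rho(E(x))$ in their notation, gives that implication without this assumption.
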